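# Invasion into weak disorder: absolute spectra, remnant instabilities, and front speeds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether an instability is convective or absolute is classically decided by the pinched double roots of the dispersion relation. We prove that arbitrarily weak random perturbations of the coefficients replace this criterion by a different one. For every parabolic system on the line, the almost sure pointwise growth rate converges, as the perturbation vanishes, to the right edge of the absolute spectrum if the disorder is frozen in time. It converges to the right edge of the optimally weighted essential spectrum if the disorder is renewed in time. Both instabilities are inherited by fronts. For the coupled Fisher–KPP and Swift–Hohenberg system of Faye, Holzer, Scheel and Siemer, we settle their conjecture on inhomogeneous coupling and locate the nonlinear invasion front, for data of any size, up to an error $O(\log t)$. Their absolute spreading speed is the exact threshold for invasion, but in general it is not the speed of the front.

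## 1 Introduction

Predictions for fronts invading an unstable state start from a linear question: in which frames does a localized disturbance grow at a fixed point? For constant coefficients the answer is given by pinched double roots [5, 12, 19], which also underlie the rigorous theory of pulled fronts [1, 2]. No experiment or simulation has exactly constant coefficients. In this paper we determine the answer in the limit of weak random perturbations.

We consider parabolic systems
$$\partial_tu=P(\partial_x)u,\qquad u(t,x)\in\mathbb C^N,\quad x\in\mathbb R,\qquad P(\nu)=\sum_{j=0}^{2m}P_j\nu^j,\tag{1.1}$$
where the eigenvalues of $(-1)^mP_{2m}$ have negative real part. Put $k=mN$ and order the roots of $\det(P(\nu)-\lambda)$ so that $\operatorname{Re}\nu_1\le\dots\le\operatorname{Re}\nu_{2k}$. The *absolute spectrum* [18] is $\Sigma_{\rm abs}=\{\lambda:\operatorname{Re}\nu_k=\operatorname{Re}\nu_{k+1}\}$. With the weight $e^{\eta x}$, the right edge of the essential spectrum is
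$$\Gamma(\eta)=\max_{\ell\in\mathbb R}\max\operatorname{Re}\operatorname{spec}P(-\eta+i\ell).$$
Let $\mathcal U(t)$ be the solution operator on $L^2$ and $\mathbf 1_R$ the indicator of $[-R,R]$. There are three natural growth rates,
$$\gamma_{\rm pw}=\sup_R\limsup_{t\to\infty}\frac1t\log\|\mathbf 1_R\mathcal U(t)\mathbf 1_R\|,\qquad \gamma_{\rm abs}=\sup\operatorname{Re}\Sigma_{\rm abs},\qquad \gamma_{\rm rem}=\min_\eta\Gamma(\eta).$$
They satisfy $\gamma_{\rm pw}\le\gamma_{\rm abs}\le\gamma_{\rm rem}$, and $\gamma_{\rm rem}>0$ is called a *remnant instability*. We also use $\gamma_{\rm pw}$ for perturbed equations. The rates $\gamma_{\rm abs}$ and $\gamma_{\rm rem}$ always refer to the unperturbed one.

Faye, Holzer, Scheel and Siemer [9] showed that all three rates can differ at the zero state of
$$\begin{cases}\partial_tu=d\,\partial_{xx}u+s\,\partial_xu+\alpha(u-u^3)+\beta\sigma v,\\ \partial_tv=-(\partial_{xx}+1)^2v+s\,\partial_xv+\mu v.\end{cases}\tag{1.2}$$
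Here $d,\alpha>0$, $\mu<0$, $\beta\ne0$ and $s\ge s_*=2\sqrt{d\alpha}$, and the definitions above apply with $k=3$. The system has a stationary Fisher–KPP front $(Q,0)$, with $Q$ decreasing from $1$ to $0$.

For $\sigma\equiv1$ and $s=s_*$, they proved that this front can be nonlinearly stable although $\gamma_{\rm abs}>0$. In simulations it nevertheless accelerated. They attributed this to round-off errors and conjectured that the front is pointwise unstable whenever $\gamma_{\rm abs}>0$ and the Fourier transform of $\sigma=\sigma(x)$ has full support. Following [10], they also proposed that generic fluctuations select the *absolute spreading speed* $s_{\rm abs}=\sup\{s:\gamma_{\rm abs}>0\}$. Table 1 summarizes our answers.

| Perturbation | Limiting pointwise growth in (1.1) | Speed in (1.2), measured in $x$ |
|---|---|---|
| random in $x$ | $\gamma_{\rm abs}$, Theorem 1 | largest envelope velocity on $\Sigma_{\rm abs}$, Theorem 4(i) |
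| random in $x$ and $t$ | $\gamma_{\rm rem}$, Theorem 2 | $s_{\rm rem}-s$, Theorem 4(ii) |

*Table 1: The effect of arbitrarily weak disorder.*

**Pointwise growth in a frozen medium.** Let $V(x)=V_n$ on $[n,n+1)$, where the matrices $V_n$ are independent and identically distributed. We assume that the support $\mathcal S\subset\mathbb C^{N\times N}$ of their law is compact and contains $0$ and a nonempty open subset of $\mathbb R^{N\times N}$. For real $\varepsilon$, put $\mathcal L_\varepsilon=P(\partial_x)+\varepsilon V(x)$. Every periodic sequence in $\varepsilon\mathcal S$ has an absolute spectrum, defined through Floquet multipliers in Section 2.2. Let $\gamma_*(\varepsilon)$ be the supremum of the real parts of all these spectra.

**Theorem 1 (Frozen disorder).**

*(i) For every $\varepsilon\neq0$, almost surely $\gamma_{\rm pw}(\mathcal L_\varepsilon)=\gamma_*(\varepsilon)\ge\gamma_{\rm abs}$.*

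*(ii) $\gamma_*(\varepsilon)\to\gamma_{\rm abs}$ as $\varepsilon\to0$.*

*(iii) Let $\gamma<\gamma_{\rm abs}$. For all sufficiently small $\varepsilon\ne0$, and every deterministic matrix function $B\in L^\infty$ with $B(x)\to0$ as $x\to+\infty$, almost surely $\gamma_{\rm pw}(\mathcal L_\varepsilon+B)\ge\gamma$.*

Part (i) needs no smallness. In (iii), $P(\partial_x)+B$ is the linearization at an arbitrary front, so a front with unstable absolute spectrum in its leading edge is destabilized by weak disorder. For an example, take
$$P(\nu)=\operatorname{diag}\big((\nu-4i)^2+4(\nu-4i)+1,\ \nu^2-4\nu+1\big).$$
All double roots have real part $-3$, and $\gamma_{\rm pw}=-3$. Yet $1\in\Sigma_{\rm abs}$, so almost surely $\gamma_{\rm pw}(\mathcal L_\varepsilon)\ge1$ for every $\varepsilon\ne0$.

**Pointwise growth in a fluctuating medium.** Next let $u$ solve $\partial_tu=(P(\partial_x)+B)u$ between integer times, with $B$ as in (iii), and impose small relative errors
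$$u(j^+,x)=(I+\varepsilon V_{j,n})\,u(j,x),\qquad x\in[nh,(n+1)h),\quad j\ge1.\tag{1.3}$$
All entries of the $V_{j,n}$ are independent, with a common bounded and compactly supported density on $\mathbb R$.

**Theorem 2 (Fluctuating disorder).** *There is $h_0=h_0(P)>0$ with the following property. Let $0<h\le h_0$ and $\kappa>0$. For all sufficiently small $\varepsilon\ne0$, almost surely $\gamma_{\rm pw}\ge\gamma_{\rm rem}-\kappa$. If $B=0$, then also $\gamma_{\rm pw}\le\gamma_{\rm rem}+\kappa$.*

**The conjecture on inhomogeneous coupling.** A *right limit* of $\sigma\in L^\infty(\mathbb R)$ is a weak-$*$ limit of translates $\sigma(\cdot+x_n)$ with $x_n\to+\infty$.

**Theorem 3.** *Suppose that $\gamma_{\rm abs}>0$ in (1.2), and that some right limit of $\sigma$ has a Fourier transform with full support. Then the linearization at $(Q,0)$ has $\gamma_{\rm pw}=\gamma_{\rm abs}$. Its Green's function has no meromorphic continuation to any half-plane larger than $\operatorname{Re}\lambda>\gamma_{\rm abs}$.*

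This proves the instability asserted in [9, Conjecture 1] for every $\sigma$ that is a right limit of itself. Almost periodic functions have this property, as does almost every realization of a bounded stationary process. Some condition at $+\infty$ is necessary; see Remark 5.2.

**Nonlinear invasion speeds.** Let $\xi_n$ and $\xi_{j,n}$ be independent real random variables with a common bounded and compactly supported density. The support may be an arbitrarily small neighborhood of $1$. Define
$$X_\delta(t)=\sup\{x:|u(t,x)|\ge\delta\},\qquad s_{\rm rem}=\min_{\eta>0}\frac{\max\{d\eta^2+\alpha,\ 8\eta^4+4\eta^2+\mu\}}{\eta}.$$
For (1.2), $\gamma_{\rm rem}>0$ is equivalent to $s<s_{\rm rem}$.

**Theorem 4 (Front position).** *Consider (1.2) with real data such that $u_0/Q$ is bounded and $v_0\in H^1$ is nonzero with compact support.*

*(i) Let $\sigma=\xi_n$ on $[n,n+1)$, and assume $d\alpha\ge1/64$ or $\mu\le-1/64$. If $\gamma_{\rm abs}>0$, there is $\delta_0>0$ such that almost surely, for $0<\delta\le\delta_0$,*
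$$X_\delta(t)=ct+O(\log t),\qquad c=\max\Big\{\frac{\operatorname{Re}\lambda}{|\operatorname{Re}\nu_3(\lambda)|}:\lambda\in\Sigma_{\rm abs},\ \operatorname{Re}\lambda>0\Big\}.\tag{1.4}$$
*If $\gamma_{\rm abs}\le0$, then $\limsup X_\delta(t)/t\le0$ for all $\delta>0$.*

*(ii) Let $s<s_{\rm rem}$, and let $\sigma(t,x)=\xi_{j,n}$ on $[jh,(j+1)h)\times[nh,(n+1)h)$ with $h$ sufficiently small. There is $\delta_0>0$ such that almost surely $X_\delta(t)=(s_{\rm rem}-s)t+O(\log t)$ for $0<\delta\le\delta_0$.*

The admissible $u_0$ include all bounded functions vanishing on a right half-line, and all bounded compactly supported perturbations of $Q$. The speeds depend neither on $\beta$ nor on the law of the noise.

When $s_{\rm abs}>s_*$, part (i) identifies $s_{\rm abs}$ as the supremum of the drifts against which the invasion advances at positive speed. The resulting speed $s+c$ in the frame without drift need not equal $s_{\rm abs}$: Appendix B shows that $s_*+c>s_{\rm abs}$ for parameters simulated in [9]. The parameter restriction in (i) serves only to exclude a nonlinear resonance of the type studied in [8]. We do not treat the remaining corner $d\alpha<1/64$, $\mu>-1/64$.

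Acceleration by constant coupling through a pinched double root was proved in [11]. That random inhomogeneities can restore an absolute instability was observed for coupled waves in plasmas [16]. Theorem 1(i) parallels the description of the spectrum of random Schrödinger operators by periodic ones [14], although $\gamma_{\rm pw}$ is not determined by the spectrum of $\mathcal L_\varepsilon$. Its proof draws on three earlier ideas: eigenvalues of long domains accumulate on the absolute spectrum [18], harmonicity of Lyapunov exponents detects bifurcations [7], and periodic eigenvalue gaps imply domination [13]. Our use of noise to prevent cancellations is in the spirit of [15], and the use of right limits follows [4].

**Outline.** Section 2 collects facts about transfer matrices. Sections 3, 4, 5 and 6 prove Theorems 1, 2, 3 and 4, respectively. Two elementary computations are deferred to the appendices.

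## 2 Transfer matrices and absolute spectra

We translate pointwise growth into analytic continuation of a projection, characterize absolute spectra through harmonicity, and show that the disorder moves subspaces into general position. Throughout, $H_\gamma=\{\operatorname{Re}\lambda>\gamma\}$.

### 2.1 Pointwise growth and the stable projection

Let $\mathcal L=P(\partial_x)+W(x)$ with $W\in L^\infty$. This operator is sectorial on $L^2$. We write $\mathcal Lu=\lambda u$ as
$$U'=A(\lambda,W(x))U,\qquad U=(u,u',\dots,u^{(2m-1)})\in\mathbb C^{2k}.\tag{2.1}$$
Here $A$ is a block companion matrix, in which $\lambda$ and $W$ appear only in the lower left block $-P_{2m}^{-1}(P_0+W-\lambda)$. The flow $\Phi_\lambda(x,x')$ is entire in $\lambda$.

For large $|\lambda|$, rescaling $x$ by $|\lambda|^{1/2m}$ makes (2.1) a small perturbation of a constant system with eigenvalues given by $\det(P_{2m}\nu^{2m}-\lambda/|\lambda|)=0$. These come in pairs $\pm\nu$. By parabolicity and roughness [6], (2.1) therefore has an exponential dichotomy for $\lambda$ in a region
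$$\Omega=\{|\lambda|>M,\ |\arg\lambda|<\tfrac\pi2+\theta_0\}.$$
The region and, locally in $\lambda$, the dichotomy constants depend only on $P$ and a bound for $W$. We take $M$ large enough that $\Omega\cap H_\gamma$ is connected.

The stable and unstable spaces $E^s(\lambda,x)$ and $E^u(\lambda,x)$ have dimension $k$ and are holomorphic in $\lambda\in\Omega$. The first depends only on $W$ to the right of $x$, the second only on $W$ to the left. Let $\Pi(\lambda)$ be the projection onto $E^s(\lambda,0)$ along $E^u(\lambda,0)$. For constant coefficients, the next lemma is essentially in [12].

**Lemma 2.1.** *If $\gamma_{\rm pw}(\mathcal L)<\gamma$, then $\Pi$ extends holomorphically to $H_\gamma$. If $\Pi$ extends holomorphically to $H_\gamma$, then $\gamma_{\rm pw}(\mathcal L)\le\gamma$.*

*Proof.* Up to a constant factor, the resolvent kernel is a block of $\Phi_\lambda(x,0)(\Pi-\mathbf 1_{x<x'})\Phi_\lambda(0,x')$. If $\Pi$ extends, so does $\mathbf 1_R(\lambda-\mathcal L)^{-1}\mathbf 1_R$. Shifting the bounded part of the contour in the inverse Laplace transform gives the second claim.

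If $\gamma_{\rm pw}<\gamma$, the Laplace transform extends $\mathbf 1_2(\lambda-\mathcal L)^{-1}\mathbf 1_2$ to $H_\gamma$. Let $u$ solve $\mathcal Lu=\lambda u$ with Cauchy data $U_0$ at $0$. Let $\chi$ be smooth, with $\chi=0$ on $x\le-2$ and $\chi=1$ on $x\ge-1$. Then $f=(\lambda-\mathcal L)(\chi u)$ is entire in $\lambda$ and supported in $[-2,-1]$.

For $\lambda\in\Omega$ we have $(\lambda-\mathcal L)^{-1}f=\chi u-\tilde u$, where $\tilde u$ is the solution with data $(I-\Pi)U_0$. On $(-1,1)$ this is the solution with data $\Pi U_0$. Its continuation to $H_\gamma$ still solves the equation there. By interior estimates, its Cauchy data at $0$ are holomorphic, and they extend $\Pi U_0$. ∎

An extension of $\Pi$ remains a projection of rank $k$. A holomorphic family of $k$-planes on $H_\gamma$ has a nowhere vanishing holomorphic Plücker vector in $\wedge^k\mathbb C^{2k}$, because holomorphic line bundles on a half-plane are trivial.

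### 2.2 Absolute spectra of periodic media

Fix $\varepsilon\ne0$. A *word* is a finite sequence $w=(W_1,\dots,W_n)$ in $\varepsilon\mathcal S$, and $|w|=n$. Its transfer matrix is
$$g_w(\lambda)=e^{A(\lambda,W_n)}\cdots e^{A(\lambda,W_1)}.$$
Order its eigenvalues as $|z_1|\le\dots\le|z_{2k}|$, and put
$$\Delta_w=\log|z_{k+1}/z_k|,\qquad \mathfrak h_w=\log|z_{k+1}\cdots z_{2k}|,\qquad \Sigma_{\rm abs}(w)=\{\lambda:\Delta_w(\lambda)=0\}.$$
Then $\gamma_*(\varepsilon)=\sup_w\sup\operatorname{Re}\Sigma_{\rm abs}(w)$. The one-letter word $0$ gives $\Sigma_{\rm abs}$, so $\gamma_*(\varepsilon)\ge\gamma_{\rm abs}$.

**Lemma 2.2.** *$\Sigma_{\rm abs}(w)$ misses $H_\gamma$ if and only if $\mathfrak h_w$ is harmonic on $H_\gamma$. In that case $\Delta_w\ge c_D|w|$ on each compact set $D\subset H_\gamma$, with $c_D>0$ independent of $w$.*

*Proof.* If $\Sigma_{\rm abs}(w)$ misses $H_\gamma$, then $z_{k+1}\cdots z_{2k}$ is holomorphic and nonzero there, so $\mathfrak h_w$ is harmonic. Conversely, writing $\operatorname{spr}$ for the spectral radius,
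$$\Delta_w=2\mathfrak h_w-\log\operatorname{spr}\wedge^{k-1}g_w-\log\operatorname{spr}\wedge^{k+1}g_w.$$
The logarithm of the spectral radius of a holomorphic matrix function is subharmonic, by Vesentini's theorem [17]. If $\mathfrak h_w$ is harmonic, $\Delta_w$ is thus superharmonic and nonnegative.

On a fixed closed disc in $\Omega\cap H_\gamma$, the dichotomy gives $\Delta_w\ge c_1|w|$ with $c_1>0$. By the minimum principle, $\Delta_w/(c_1|w|)$ is at least the harmonic measure of this disc in $H_\gamma$, which is positive. ∎

### 2.3 Transversality

**Lemma 2.3.** *Let $\lambda\in\mathbb C$, and let $(E_i,F_i)$ be finitely many pairs of subspaces of $\mathbb C^{2k}$ with $\dim E_i+\dim F_i=2k$. There is a word $w$ with $g_w(\lambda)E_i\cap F_i=0$ for all $i$.*

*Proof.* Put $J=4k^2$. The determinant of the map $E_i\to\mathbb C^{2k}/F_i$ induced by $g_w$ is an entire function of the letters, and $\varepsilon\mathcal S$ contains a real open set. It therefore suffices to treat one pair $(E,F)$, using $kJ$ arbitrary complex letters.

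*Step 1: a nonresonant letter.* The polynomial $\det(P(\nu)+W-\lambda)$ is irreducible in $(\nu,W)$, since a polynomial change of variables turns it into $\det W$. Its roots $\nu_a$ are hence conjugate over $\mathbb C(W)$ and have equal field traces. So $\nu_a-\nu_b-\nu_c+\nu_d$ has trace zero and is not a nonzero constant. For each integer $n\ne0$, the product
$$\prod_{a,b,c,d}(\nu_a-\nu_b-\nu_c+\nu_d-2\pi in)$$
is therefore a nonzero polynomial in $W$. Choose $W_0$ at which none of these polynomials vanishes, and let $A=A(\lambda,W_0)$.

The exponential is then injective near the spectrum of $\operatorname{ad}A$, which contains $0$. Thus $\operatorname{ad}A$ is a polynomial in $e^{-\operatorname{ad}A}$, and $\int_0^1e^{-x\operatorname{ad}A}dx$ is invertible. By the Cayley–Hamilton theorem,
$$\text{every }e^{-x\operatorname{ad}A}\text{ lies in the span of }\int_j^{j+1}e^{-x'\operatorname{ad}A}\,dx',\quad0\le j<J.\tag{2.2}$$

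*Step 2: reducing an intersection.* Suppose that a word contains a block of $J$ letters $W_0$, so that $g=g''e^{JA}g'$, and that $gE\cap F\ne0$. Choose $0\ne e\in E$ with $ge\in F$, and a covector $\psi\ne0$ annihilating $gE+F$. Replace letter $j+1$ of the block by $W_0+\tau W$. The derivative of $\psi ge$ at $\tau=0$ is $\int_j^{j+1}\phi$, where
$$\phi(x)=\psi g''e^{(J-x)A}\,\big(A(\lambda,W)-A(\lambda,0)\big)\,e^{xA}g'e=-\psi_{2m}(x)P_{2m}^{-1}Wu(x).$$
Here $u$ is the first block of a nonzero solution of $U'=AU$, and $\psi_{2m}$ is the last block of a nonzero adjoint solution. Both are analytic, and by the companion structure neither vanishes identically. Hence $\phi\not\equiv0$ for some $W$, and by (2.2) one of the integrals is nonzero.

The derivative of the map $E\to\mathbb C^{2k}/F$ thus acts nontrivially from its kernel to its cokernel. Its rank therefore increases for small $\tau\ne0$. Starting from $k$ blocks and modifying one at a time, we remove the whole intersection. ∎

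## 3 Proof of the growth formula for frozen disorder

We prove the two inequalities in Theorem 1(i) in Sections 3.1 and 3.2, and treat fronts in Section 3.3.

### 3.1 The lower bound

The rate $\gamma_{\rm pw}(\mathcal L_\varepsilon)$ is a shift-invariant Borel function of $(V_n)$, hence almost surely constant. Let $\gamma$ exceed this constant. By Lemma 2.2, it suffices to show that every $\mathfrak h_w$ is harmonic on $H_\gamma$.

**Step 1: inserting words.** Cut the medium at $x=0$ into halves $V^-$ and $V^+$. Inserting $n$ independent cells between them does not change its law. By Fubini's theorem we can fix $V^\pm$ such that, for every $n\ge0$ and almost every word $w$ of length $n$, the medium $V^-wV^+$ has $\gamma_{\rm pw}<\gamma$.

By Lemma 2.1 for the empty word, the unstable space $E^u$ of $V^-$ and the stable space $E^s$ of $V^+$ extend to $H_\gamma$. Let $e^u,e^s$ be holomorphic Plücker vectors for them, and define the Evans functions
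$$\mathcal E_w(\lambda)=e^s(\lambda)\wedge\big(\wedge^kg_w(\lambda)\big)e^u(\lambda).$$
For almost every $w$, the projection of $V^-wV^+$ extends to $H_\gamma$. By the identity theorem it has range $g_w^{-1}E^s$ and kernel $E^u$. So $\mathcal E_w$ has no zeros in $H_\gamma$.

Such words are dense in $(\varepsilon\mathcal S)^n$, and no $\mathcal E_w$ vanishes in $\Omega\cap H_\gamma$. By Hurwitz's theorem, $\mathcal E_w$ has no zeros in $H_\gamma$ for *every* word $w$.

**Step 2: long periodic stretches.** Fix words $w,a,b$. The functions $\frac1n\log|\mathcal E_{aw^nb}|$ are harmonic on $H_\gamma$ and locally uniformly bounded above.

Let $\lambda\in\Omega\cap H_\gamma$. The dichotomy of the medium $V^-aww\cdots$ shows that $g_aE^u$ is transverse to the stable space of $g_w$. That of $\cdots wwbV^+$ shows that $g_b^{-1}E^s$ is transverse to the unstable space of $g_w$. Hence our functions converge to $\mathfrak h_w$ on $\Omega\cap H_\gamma$.

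By Harnack's compactness theorem and unique continuation, they converge on all of $H_\gamma$ to a harmonic function $\tilde{\mathfrak h}$ that does not depend on $a,b$. Gelfand's formula gives $\tilde{\mathfrak h}\le\mathfrak h_w$.

**Step 3: equality.** Fix $\lambda\in H_\gamma$. Let $F$ be an invariant $k$-plane of $g_w(\lambda)$ with eigenvalues $z_1,\dots,z_k$, and let $f$ be its Plücker vector. By Lemma 2.3, choose $a$ with $g_aE^u\cap F=0$. The vectors $e_n=\wedge^k(g_w^ng_a)e^u$ satisfy
$$|e_n\wedge f|=e^{n\mathfrak h_w(\lambda)}|e_0\wedge f|\ne0.$$
Along a subsequence, the planes $g_w^ng_aE^u$ converge to some plane $E$. Choose $b$ with $g_bE\cap E^s=0$. Along this subsequence,
$$|\mathcal E_{aw^nb}(\lambda)|\ge C^{-1}|e_n|\ge C^{-2}e^{n\mathfrak h_w(\lambda)}.$$
Thus $\mathfrak h_w=\tilde{\mathfrak h}$ is harmonic, and $\gamma_*(\varepsilon)\le\gamma$.

### 3.2 The upper bound and the weak disorder limit

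We use the following theorem of Bochi and Gourmelon [3]. Consider a continuous invertible matrix cocycle over a homeomorphism of a compact space. Suppose that the singular values $\mathsf s_1\ge\mathsf s_2\ge\cdots$ of its $n$-th iterates satisfy $\mathsf s_k/\mathsf s_{k+1}\ge C^{-1}e^{cn}$ uniformly, with $c>0$. Then there is a continuous invariant splitting into a $k$-dimensional bundle and a complement, such that vectors in the first grow uniformly exponentially faster than vectors in the second. Such a *dominated splitting* is unique, so the theorem also applies to complex cocycles.

Let $\gamma\ge\gamma_*(\varepsilon)$ and let $D\subset H_\gamma$ be a closed disc. The next lemma is a version of a result in [13] for our infinite alphabet.

**Lemma 3.1.** *There is $C$ such that $\mathsf s_k/\mathsf s_{k+1}\ge C^{-1}e^{c_D|w|}$ for all matrices $g_w(\lambda)$ with $\lambda\in D$.*

*Proof.* Otherwise $e^{-c_D|w_i|}\mathsf s_k/\mathsf s_{k+1}\to0$ along a sequence $g_{w_i}(\lambda_i)=O_iS_iO_i'$ of singular value decompositions. We may assume that $\lambda_i,O_i,O_i'$ converge to $\lambda,O,O'$, and that each ratio $\mathsf s_j/\mathsf s_{j+1}$ converges in $[1,\infty]$.

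By Lemma 2.3, there is a word $b$ such that all leading principal minors of $Y=O'g_b(\lambda)O$ are nonzero. The matrix $g_{bw_i}(\lambda_i)$ is similar to $S_iY_i$, where $Y_i\to Y$. Put
$$d_j=\log(\mathsf s_1\cdots\mathsf s_j),\qquad r_j=\log\operatorname{spr}\wedge^j(S_iY_i)\le d_j+O(1).$$
Suppose $j\in\{0,2k\}$ or $\mathsf s_j/\mathsf s_{j+1}\to\infty$. Then $e^{-d_j}\wedge^j(S_iY_i)$ converges to a rank-one matrix whose trace is the $j$-th leading minor of $Y$, so $r_j=d_j+O(1)$.

Between consecutive indices of this kind, $d_j$ is affine in $j$ up to $O(1)$, while $r_j$ is concave. Hence $r_j=d_j+O(1)$ for all $j$. Taking second differences gives $\Delta_{bw_i}(\lambda_i)=\log(\mathsf s_k/\mathsf s_{k+1})+O(1)$, contrary to Lemma 2.2. ∎

Apply the theorem of [3] over $(\varepsilon\mathcal S)^{\mathbb Z}\times D$, with the shift acting on the first factor. The projection onto the slower bundle along the faster one is jointly continuous in the medium and in $\lambda$. For a periodic medium it is a Riesz projection of $g_w(\lambda)$, hence holomorphic. Periodic media are dense, so it is holomorphic in the interior of $D$ for every medium.

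By uniqueness, these projections agree on overlapping discs and equal $\Pi$ on $\Omega\cap H_\gamma$. Lemma 2.1 gives $\gamma_{\rm pw}\le\gamma$ for every medium. This proves Theorem 1(i).

For (ii), let $\gamma>\gamma_{\rm abs}$ and choose $\Omega$ uniformly for $|\varepsilon|\le1$. At each point of the compact set $\overline{H_\gamma}\setminus\Omega$, the unperturbed system (2.1) has a dichotomy of rank $k$ after multiplication by a suitable exponential weight. By roughness this persists for nearby $\lambda$ and all small $W$. Hence $\gamma_*(\varepsilon)\le\gamma$ for small $\varepsilon$. ∎

### 3.3 Instability of fronts

Suppose that (iii) fails. Then there are $\varepsilon\to0$, with corresponding functions $B$, such that $\gamma_{\rm pw}<\gamma$ with positive probability. By Lemma 2.1, $E^s(\cdot,0)$ extends to $H_\gamma$ with positive probability.

Since $E^s(\lambda,n)=\Phi_\lambda(n,0)E^s(\lambda,0)$, the existence of this extension is a tail event. It therefore has probability one, and the extension $E^s(\lambda,n)$ is a Borel function of $(V_j)_{j\ge n}$. Measurability follows from the Lusin–Souslin theorem, because restriction of holomorphic maps to a small disc is continuous and injective.

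Let $e^s$ be a holomorphic Plücker vector for $E^s(\cdot,0)$, and put
$$\psi_\varepsilon(\lambda)=\limsup_{n\to\infty}\frac1n\log\big|\wedge^k\Phi_\lambda(n,0)\,e^s(\lambda)\big|,\qquad \mathfrak h(\lambda)=-\sum_{j\le k}\operatorname{Re}\nu_j(\lambda).$$
The functions $\psi_\varepsilon$ are locally bounded, uniformly in $\varepsilon$ and in the medium. By Fatou's lemma they satisfy the sub-mean value inequality. We claim that
$$\mathbb E\,\psi_\varepsilon(\lambda)\to-\mathfrak h(\lambda)\quad\text{for each }\lambda\in H_\gamma.\tag{3.1}$$
Granting this, $-\mathfrak h$ is subharmonic. But $\mathfrak h$ differs by a constant from the subharmonic function $\mathfrak h_0$ of the word $0$. So $\mathfrak h_0$ is harmonic, and Lemma 2.2 contradicts $\gamma<\gamma_{\rm abs}$.

To prove (3.1), fix $\lambda$ and a small $\kappa>0$. The backward step $G_0=\wedge^ke^{-A(\lambda,0)}$ has spectral radius $e^{\mathfrak h}$. Split $\wedge^k\mathbb C^{2k}=Y\oplus Z$ spectrally, with $Y$ belonging to the eigenvalues of maximal modulus. Choose adapted norms on $Y$ and $Z$, use their maximum, and let $\mathcal C=\{y+z:|z|<|y|\}$. Every $G$ close to $G_0$ satisfies
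$$\|G\|\le e^{\mathfrak h+\kappa},\qquad G\mathcal C\subset\mathcal C,\qquad |Ge|\ge e^{\mathfrak h-\kappa}|e|\ \text{ for }e\in\mathcal C.\tag{3.2}$$
This applies to $\wedge^k\Phi_\lambda(n,n+1)$ for small $\varepsilon$ and large $n$.

Let $F$ be an invariant $k$-plane of $A(\lambda,0)$ with eigenvalues $\nu_{k+1},\dots,\nu_{2k}$. Wedging with its Plücker vector is a left eigenvector of $G_0$ for an eigenvalue of maximal modulus, so it annihilates $Z$. By Lemma 2.3, any $k$-plane can be made transverse to $F$ by flowing backward through a word. Flowing further backward through enough zeros takes its Plücker vector into $\mathcal C$.

This is an open condition on the plane, the letters and $B$. By compactness of the Grassmannian and invariance of $\mathcal C$, there are $n_0$ and $p_0>0$ with the following property. For large $n$, the map $\Phi_\lambda(n,n+n_0)$ sends any given plane into $\mathcal C$ with probability at least $p_0$. Since $E^s(\lambda,n+n_0)$ is independent of this map,
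$$\mathbb P\big(E^s(\lambda,n)\notin\mathcal C\big)\le(1-p_0)\,\mathbb P\big(E^s(\lambda,n+n_0)\notin\mathcal C\big).$$
Iterating shows that the left side is zero for all large $n$. Now (3.2) gives $|\psi_\varepsilon+\mathfrak h|\le\kappa$ almost surely. This proves (3.1) and completes the proof of Theorem 1. ∎

## 4 Remnant instabilities in fluctuating media

We prove Theorem 2 by following a wave packet that the noise reflects back and forth.

The function $\max\operatorname{Re}\operatorname{spec}P(\nu)=\log\operatorname{spr}e^{P(\nu)}$ is subharmonic and tends to $-\infty$ in vertical strips. By the maximum principle, $\Gamma$ is convex and is not constant on any interval. The leading term of $P$ shows that $\Gamma\to\infty$ as $|\eta|\to\infty$. So $\Gamma$ has a unique minimizer $\eta_0$. Replacing $u$ by $e^{\eta_0x-\gamma_{\rm rem}t}u$, we may assume
$$\Gamma(0)=0<\Gamma(\eta)\quad\text{for }\eta\ne0.$$

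Fix a small $\kappa>0$. In an equivalent norm on $L^2$, both $e^{P(\partial_x)}$ and, for small $\varepsilon$, the multiplications (1.3) have norm at most $e^{\kappa/4}$. This gives the upper bound.

**Step 1: two values of the Green's function.** Let $G(t,x)$ be the kernel of (1.1). The function $G_\eta=e^{\eta x}G$ has Fourier transform $e^{tP(-\eta+i\ell)}$. Hence
$$\|G_\eta(t)\|_\infty\le e^{\Gamma(\eta)t+o(t)},\qquad\|G_\eta(t)\|_1\ge e^{\Gamma(\eta)t}.$$
For $|\eta|\le1$ and $t\ge1$, the weights $\eta\pm1$ give $|G_\eta|\le e^{Ct-|x|}$. It follows that $\|G_\eta(t)\|_\infty=e^{\Gamma(\eta)t+o(t)}$. Frequencies outside a fixed interval contribute an exponentially decaying term in $C^1$. Bernstein's inequality therefore gives $\|\partial_xG_\eta\|_\infty\le C\|G_\eta\|_\infty$ for large $t$. These constants $C$ depend only on $P$.

Fix $\eta>0$ small, and let $J$ be a large integer. For each sign, choose a matrix entry $(a_\pm,b_\pm)$ and a point $x_\pm$ maximizing $e^{\pm\eta x}|G_{ab}(J,x)|$. Put $g_\pm=G_{a_\pm b_\pm}(J,x_\pm)$. The maxima grow exponentially in $J$, whereas $\|G(J)\|_\infty=e^{o(J)}$. Thus, for $\eta\le\kappa/C$ and $h\le h_0(P)\le1$,
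$$1\le\pm x_\pm\le CJ,\qquad|g_\pm|\ge e^{-\kappa J},\qquad\Big|\frac{G_{a_\pm b_\pm}(J,x)}{g_\pm}-1\Big|\le\frac1{20}\ \text{ for }|x-x_\pm|\le2h.\tag{4.1}$$

**Step 2: a bounded chain of cells.** Take $J=\lfloor\log(1/|\varepsilon|)/(3\kappa)\rfloor$. Starting from a cell $I_0$, define $I_{i+1}=I_i+h\lfloor x_\pm/h\rfloor$, using $-$ when $I_i$ lies to the right of $I_0$ and $+$ otherwise. The cells stay within distance $CJ+1$ of $I_0$. Write $a_i,b_i,g_i$ for the data used in step $i$.

Let $K_i(x,x')$ be entry $(a_i,b_i)$ of the kernel of the random evolution from just after time $iJ$ to just before time $(i+1)J$. For $B=0$, a telescoping sum and the smoothing $e^{P(\partial_x)}:L^1\to L^2\to L^\infty$ give
$$|K_i(x,x')-G_{a_ib_i}(J,x-x')|\le C_\kappa|\varepsilon|e^{\kappa J}\le C_\kappa e^{-2\kappa J}.$$
For fixed $J$, the effect of $B$ tends to zero as $I_0$ moves to $+\infty$, uniformly in the noise. This follows from Duhamel's formula and the exponential decay of the kernels. For small $\varepsilon$ and a suitable $I_0$, (4.1) therefore gives
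$$|K_i/g_i-1|\le\tfrac1{10}\quad\text{on }I_{i+1}\times I_i.$$

Let $\phi_0=1$ on $I_0$, and let $\phi_{i+1}=\int_{I_i}K_i(\cdot,x')\phi_i(x')\,dx'$ on $I_{i+1}$. If $\int|\phi_i|\le2|\int\phi_i|$, then $\phi_{i+1}$ equals $g_i\int\phi_i$ up to a relative error $1/5$, so the same inequality holds for $\phi_{i+1}$. By induction,
$$\Big|\int\phi_n\Big|\ge h\big(\tfrac45he^{-\kappa J}\big)^n.$$

**Step 3: no cancellation.** Let the initial datum be $\mathbf 1_{I_0}$ in component $b_0$, and put $F_n=\int_{I_n}u_{a_{n-1}}(nJ,x)\,dx$. Let $\xi_i$ be entry $(b_i,a_{i-1})$ of the noise at time $iJ$ on $I_i$. Given all other variables, $F_n$ is affine in each of $\xi_1,\dots,\xi_{n-1}$. The coefficient of their product is $\varepsilon^{n-1}\int\phi_n$.

A bounded density gives $\mathbb E|a\xi+b|^{-1/2}\le C|a|^{-1/2}$ for complex $a,b$. Integrating one variable at a time, we find
$$\mathbb E|F_n|^{-1/2}\le\big(C^{-1}h|\varepsilon|e^{-\kappa J}\big)^{-n/2}.$$
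Markov's inequality and the Borel–Cantelli lemma yield, almost surely,
$$\gamma_{\rm pw}\ge-\kappa-J^{-1}\log\frac{C'}{h|\varepsilon|}.$$
The right side tends to $-4\kappa$ as $\varepsilon\to0$. Since $\kappa$ was arbitrary, Theorem 2 follows. ∎

## 5 Instability of the Fisher–KPP front

We turn to (1.2). We first describe the unstable part of its absolute spectrum and then prove Theorem 3.

### 5.1 The dispersion relation

Let $p(\nu)=-(\nu^2+1)^2+s\nu+\mu$. Then
$$\begin{aligned}\operatorname{Re}p(-\eta+i\ell)&=8\eta^4+4\eta^2+\mu-s\eta-(\ell^2-1-3\eta^2)^2,\\ \operatorname{Im}p(-\eta+i\ell)&=\ell\,\big(s-4\eta(\ell^2-1-\eta^2)\big).\end{aligned}\tag{5.1}$$
For $\operatorname{Re}\lambda>\mu$, the equation $p=\lambda$ has no root on the imaginary axis or on the negative real axis. Counting roots for large real $\lambda$, we find exactly one root $\rho_+(\lambda)$ in the second quadrant and one root $\rho_-(\lambda)=\overline{\rho_+(\bar\lambda)}$ in the third. Both are simple, holomorphic and $O(1+|\lambda|^{1/4})$. The other two roots have positive real part.

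If $v_0$ is supported in $[-R,R]$, the Laplace transform of $v$ for $x\ge R$ is
$$\hat v(\lambda,x)=\sum_\pm b_\pm(\lambda)e^{\rho_\pm x},\qquad b_\pm=-\frac1{p'(\rho_\pm)}\int e^{-\rho_\pm z}v_0(z)\,dz.\tag{5.2}$$
With $\lambda_u=\alpha-s^2/(4d)\le0$, the roots for the $u$-equation are
$$\nu(\lambda)=-\frac s{2d}+\sqrt{\frac{\lambda-\lambda_u}d},\qquad\tilde\nu(\lambda)=-\frac s{2d}-\sqrt{\frac{\lambda-\lambda_u}d}.$$
Define
$$q_\pm=\rho_\pm-\nu,\qquad\mathcal K_\pm=\{\lambda:\operatorname{Re}\lambda\ge0,\ \operatorname{Re}q_\pm(\lambda)\ge0\}.$$
These two sets are compact and complex conjugate to each other.

**Lemma 5.1.** *Let $\operatorname{Re}\lambda>0$. If $\lambda\in\Sigma_{\rm abs}$, then $\lambda\in\mathcal K_+\cup\mathcal K_-$ and $\operatorname{Re}\nu_3=\max_\pm\operatorname{Re}\rho_\pm$. If $\max_\pm\operatorname{Re}q_\pm=0$, then $\lambda\in\Sigma_{\rm abs}$. In particular, $\gamma_{\rm abs}>0$ exactly when $\mathcal K_+$ meets $H_0$, and then $\gamma_{\rm abs}=\max\operatorname{Re}\mathcal K_+$.*

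*Proof.* Outside $\mathcal K_+\cup\mathcal K_-$, the roots $\tilde\nu,\rho_\pm$ lie strictly to the left of the other three. On $\mathcal K_+\cup\mathcal K_-$, the four leftmost roots are $\tilde\nu,\nu,\rho_\pm$, and the largest of their real parts is $\max_\pm\operatorname{Re}\rho_\pm$. It is attained at least twice when $\max_\pm\operatorname{Re}q_\pm=0$. This is the case at a rightmost point of $\mathcal K_+$. ∎

### 5.2 Proof of Theorem 3

Conjugation by $e^{sx/2d}$ turns the linearized $u$-operator into the self-adjoint operator $d\partial_{xx}+\lambda_u-3\alpha Q^2\le0$. Its Green's function $\mathbf G_\lambda(x,z)$, in the original variables, is therefore holomorphic in $H_0$ and is $O(e^{sz/2d})$ as $z\to-\infty$. Since $Q$ decays exponentially, the usual Jost solutions give, for $z>x$,
$$\mathbf G_\lambda(x,z)=\varphi(\lambda,x)\,e^{-\nu z}\big(1+\theta(\lambda,z)\big),\qquad\theta=O(e^{-\vartheta z})\ \text{ as }z\to+\infty.$$
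Here $\vartheta>0$, the bound is locally uniform in $\lambda$, and $\varphi(\lambda,\cdot)\not\equiv0$.

For data supported in $[-R,R]$ and $|x|\le R$, the resolvent is thus holomorphic in $H_0$, apart from the term $\beta\varphi(\lambda,x)F[v_0](\lambda)$, where
$$F[v_0]=\sum_\pm b_\pm F_\pm,\qquad F_\pm(\lambda)=\int_R^\infty e^{q_\pm z}(1+\theta)\,\sigma(z)\,dz.$$
By Lemma 5.1 these integrals converge for $\operatorname{Re}\lambda>\gamma_{\rm abs}$. The linearization is sectorial, so a contour shift gives $\gamma_{\rm pw}\le\gamma_{\rm abs}$.

Let $\lambda_0$ be a rightmost point of $\mathcal K_+$. Suppose that the cut-off resolvent continues meromorphically near $\lambda_0$, as it would if $\gamma_{\rm pw}<\gamma_{\rm abs}$. For a nonzero $v_0\in C_c^\infty(-R,R)$,
$$F[v_0']-\rho_-F[v_0]=(\rho_+-\rho_-)\,b_+F_+,$$
so $F_+$ continues meromorphically as well. The part of $F_+$ containing $\theta$ is holomorphic near $\lambda_0$. Moreover $q_+'(\lambda_0)\ne0$, because $\operatorname{Re}q_+$ vanishes at $\lambda_0$ and is negative on a half-plane with $\lambda_0$ on its boundary.

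Consequently $q\mapsto\int_R^\infty e^{qz}\sigma(z)\,dz$ continues holomorphically across some interval of the imaginary axis. The Fourier transform of $\sigma\mathbf 1_{z>R}$ is then smooth on an open interval $I$. If $\hat\chi\in C_c^\infty(I)$, the convolution $(\sigma\mathbf 1_{z>R})*\chi$ tends to zero at infinity. Every right limit $\sigma_\infty$ therefore satisfies $\sigma_\infty*\chi=0$. So its Fourier transform vanishes on $I$, a contradiction. ∎

**Remark 5.2.** Read literally, [9, Conjecture 1] is false. A nonzero compactly supported $\sigma$ has a Fourier transform with full support. For such $\sigma$, however, $e^{sx/2d}u$ solves a linearized equation with a nonpositive self-adjoint generator and exponentially decaying forcing. Hence $\gamma_{\rm pw}\le0$.

## 6 Proof of the nonlinear invasion speeds

Section 6.1 reduces Theorem 4 to three properties of the linear response to the forcing. We verify them for frozen coupling in Section 6.2 and for fluctuating coupling in Section 6.3.

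### 6.1 From the linear response to the front position

Fix $c>0$ and write $y=x-ct$. Let
$$G(t,x)=\frac{e^{\alpha t-(x+st)^2/4dt}}{\sqrt{4\pi dt}}\le\frac{e^{-sx/2d}}{\sqrt{4\pi dt}},\qquad u_{\rm lin}(t)=\beta\int_0^tG(t-t')*(\sigma v)(t')\,dt'.\tag{6.1}$$
The weighted growth rates in the frame $y$ are
$$\Gamma_u(\eta)=d\eta^2+\alpha-(s+c)\eta,\qquad\Gamma_v(\eta)=8\eta^4+4\eta^2+\mu-(s+c)\eta.$$
Evolution by $G(t)$ multiplies $\sup e^{\eta y}|u|$ by at most $e^{\Gamma_u(\eta)t}$. Plancherel's theorem in $H^1$ and (5.1) give
$$|v(t,x)|\le C_\eta e^{\Gamma_v(\eta)t-\eta y}.\tag{6.2}$$
In particular $v$ is bounded, so $u$ is global and $|u|\le M$ by comparison. Let $\eta_u<s/(2d)$ be the smaller zero of $\Gamma_u$, and let $\eta_v$ be the unique positive zero of $\Gamma_v$.

For some $\eta\in(\eta_u/3,\eta_u)$, consider the following properties. The letter $T$ denotes a large integer.

**(A1)** $|u_{\rm lin}(t,ct+y)|\le C(1+t)e^{-\eta y}$ for $y\ge0$.

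**(A2)** For all $L,M_1$ there is a finite-dimensional, translation-invariant space $\mathcal X$ of real solutions of $\phi_\tau=d\phi_{yy}+(s+c)\phi_y+\alpha\phi$ with two properties. Its elements are sums of polynomials times exponentials $e^{i\omega\tau+\nu y}$, with $\omega\in\mathbb R$ and $\eta<-\operatorname{Re}\nu\le\eta_u$. For each large $T$, some $\phi_T\in\mathcal X$ satisfies
$$|u_{\rm lin}(T+\tau,c(T+\tau)+y)-\phi_T(\tau,y)|\le T^{-M_1}\quad\text{for }|\tau|,|y|\le L\log T.$$

**(A3)** For some $C_0>0$ and all large $T$, $\max_{0\le y\le1}|u_{\rm lin}(T,cT+y)|\ge T^{-C_0}$.

**Proposition 6.1.** *(A1) implies $X_\delta(t)\le ct+O(\log t)$ for every $\delta>0$. Together, (A1)–(A3) imply $X_\delta(t)=ct+O(\log t)$ for all small $\delta>0$.*

*Proof.* **Step 1: the nonlinear correction.** Choose $\eta'\in(\eta_u,3\eta)$ so close to $\eta_u$ that $\theta:=-\Gamma_u(\eta')>0$ and $e^{\eta'x}Q$ is bounded. The latter is possible because the decay rate of $Q$, the smaller zero of $d\eta^2-s\eta+\alpha$, exceeds $\eta_u$.

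Let $w=u-u_{\rm lin}$, and let $z$ be the truncation of $u_{\rm lin}$ to $[-M,M]$. Then $u^3=z^3+aw$ for a function $a$ with $0\le a\le3M^2$. By the comparison principle, the term $-\alpha aw$ can be dropped when estimating $|w|$. Hence
$$\sup_ye^{\eta'y}|w(t)|\le Ce^{-\theta t}+\alpha\int_0^te^{-\theta(t-t')}\mathsf m(t')\,dt',\qquad\mathsf m(t)=\sup_ye^{\eta'y}|z|^3.\tag{6.3}$$
By (A1), $\mathsf m(t)\le C(1+t)^3$. This proves the upper bound on $X_\delta$.

**Step 2: locating the linear front.** Fix $\kappa>0$ with $3\kappa<\theta$ and $\eta_u+\kappa<\eta'$. Put $L_0=(C_0+2)/\eta$. Take $L>L_0$ large and then $M_1>C_0$ large, as specified in Step 3, and let $\phi_T$ be given by (A2).

An analytic solution that vanishes on an interval at one time vanishes identically. So $\max_{0\le y\le1}|\phi(0,y)|$ is a norm on $\mathcal X$. Let
$$\mathsf n(\tau,y)=\max_{y\le y'\le y+1}|\phi_T(\tau,y')|.$$
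On $\mathcal X$, the eigenvalues of $\partial_\tau$ are imaginary, and those of $\partial_y$ have real parts in $[-\eta_u,-\eta)$. Thus, for $y'\ge0$ and with $C$ independent of $T$,
$$C^{-1}e^{-\kappa|\tau|-(\eta_u+\kappa)y'}\le\frac{\mathsf n(\tau,y+y')}{\mathsf n(0,y)}\le Ce^{\kappa|\tau|-\eta y'}.\tag{6.4}$$
By (A1) and (A3), $\frac12T^{-C_0}\le\mathsf n(0,0)\le CT$. For large $T$ there is consequently a point $y_*$ with
$$\mathsf n(0,y_*)=1,\qquad|y_*|\le L_0\log T.$$

**Step 3: the linear term dominates ahead of $y_*$.** We claim that, for $t\in[T,T+1]$, the right side of (6.3) is at most $Ce^{\eta'y_*}$. We split the supremum and the integral into four regions.

- Times $t'<T-L\log T$ contribute $O(T^{3-\theta L})$.
- Points $y>L\log T$ contribute $O(T^{3-(3\eta-\eta')L})$, by (A1).
- Points $y\le y_*$ contribute $O(e^{\eta'y_*})$, since $|z|\le M$.
- In the remaining region, (A2) and (6.4) give $e^{\eta'y}|z|^3\le Ce^{3\kappa|t'-T|}e^{\eta'y_*}+CT^{\eta'L-3M_1}$.

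Since $3\kappa<\theta$ and $e^{\eta'y_*}\ge T^{-\eta'L_0}$, the claim follows when first $L$ and then $M_1$ are large enough.

For fixed $R_1>0$ we conclude that
$$\max_{R_1\le y-y_*\le R_1+1}|u(t,ct+y)|\ge C^{-1}e^{-(\eta_u+\kappa)R_1}-Ce^{-\eta'R_1}-T^{-M_1}.$$
Choose $R_1$ large. The right side then exceeds a constant $\delta_0>0$ for all large $T$, and $X_{\delta_0}(t)\ge ct-L_0\log t$. ∎

In both applications, $u_{\rm lin}(T,x)$ is an absolutely convergent linear combination of the independent variables $\xi$. Suppose that at a deterministic point $x\in[cT,cT+1]$ one coefficient has modulus at least $T^{-C}$. The bounded density then gives
$$\mathbb P\big(|u_{\rm lin}(T,x)|\le T^{-C-2}\big)=O(T^{-2}).$$
By the Borel–Cantelli lemma, it suffices for (A3) to find one such coefficient for every large $T$.

### 6.2 Frozen coupling

If $\gamma_{\rm abs}>0$, let $c=\max_{\mathcal K_+}\operatorname{Re}\lambda/|\operatorname{Re}\rho_+|$. Otherwise let $c>0$ be arbitrary. In both cases
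$$\operatorname{Re}\lambda\le c\,|\operatorname{Re}\rho_+(\lambda)|\quad\text{on }\mathcal K_+.\tag{6.5}$$

**Lemma 6.2.** *Under (6.5) and the parameter assumption of Theorem 4(i), $\eta_u<3\eta_v$.*

The proof is in Appendix A. We fix $\eta$ with $\eta_u/3<\eta<\min(\eta_u,\eta_v)$.

**The contour.** For $\operatorname{Re}\Lambda>\mu$, let $r(\Lambda)$ be the root of $p(r)+cr=\Lambda$ in the second quadrant. Put $\lambda(\Lambda)=\Lambda-cr(\Lambda)$, so that $\rho_+(\lambda(\Lambda))=r(\Lambda)$.

By (5.1), $\operatorname{Re}\Lambda\le\Gamma_v(-\operatorname{Re}r)$. Thus $-\operatorname{Re}r\ge\eta_v$ for $\operatorname{Re}\Lambda\ge0$, and $\operatorname{Re}\lambda$ has a positive lower bound on a narrow strip $|\operatorname{Re}\Lambda|\le\delta_1$. On this strip we regard $\nu$ and $q=q_+$ as holomorphic functions of $\Lambda$. They satisfy $\operatorname{Re}q\le C-C^{-1}|\Lambda|^{1/2}$.

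If $\operatorname{Re}\Lambda>0$, then $\operatorname{Re}\lambda>c|\operatorname{Re}r|$, so $\operatorname{Re}q<0$ by (6.5). On the imaginary axis, therefore, $\operatorname{Re}q\le0$. By analyticity, equality holds only on a finite set $\mathcal Z$. As in Section 5.2, $q'\ne0$ on $\mathcal Z$.

At a point of $\mathcal Z$, the number $\Lambda-cq=d\nu^2+(s+c)\nu+\alpha$ is imaginary. This implies $\Gamma_u(-\operatorname{Re}\nu)\ge0$. Since $-\operatorname{Re}r=-\operatorname{Re}\nu<s/(2d)$, we obtain
$$\eta_v\le-\operatorname{Re}\nu\le\eta_u\quad\text{on }\mathcal Z.\tag{6.6}$$

Suppose $\gamma_{\rm abs}>0$, and let $\lambda_0\in\mathcal K_+$ attain the maximum defining $c$. Then $\Lambda_0=\lambda_0+c\rho_+(\lambda_0)$ is imaginary and $\lambda(\Lambda_0)=\lambda_0$, so $\Lambda_0\in\mathcal Z$. Also $\operatorname{Re}\rho_-(\lambda_0)\le\operatorname{Re}\rho_+(\lambda_0)$, since otherwise $\bar\lambda_0\in\mathcal K_+$ would give a larger ratio. By Lemma 5.1, $\lambda_0\in\Sigma_{\rm abs}$ and $c$ is the number in (1.4).

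**Contributions of single cells.** Write $u_{\rm lin}=\sum_n\xi_na_n(t,x)$. Choose $0<\delta_2<\min(c\eta,-\Gamma_v(\eta))$. Since $\eta<s/(2d)$, direct integration of the bounds (6.1) and (6.2) gives
$$\sum_{n<x+l}|a_n(t,x)|\le Ce^{-\eta y-\delta_2t+sl/2d},\qquad l\ge0.\tag{6.7}$$

For $z>x$, the Laplace transform of $G(\cdot,x-z)$ is $e^{\nu(x-z)}/(d(\nu-\tilde\nu))$. Together with (5.2), this yields, for $n\ge\max(R,x+1)$ and $|\gamma|\le\delta_1$,
$$a_n=2\operatorname{Re}\frac1{2\pi i}\int_{\operatorname{Re}\Lambda=\gamma}e^{\Lambda t+ry+q(n-x)}\,b(\Lambda)\,d\Lambda,\qquad b=\frac{\beta b_+\lambda'(\Lambda)}{d(\nu-\tilde\nu)}\int_0^1e^{qz}dz.\tag{6.8}$$
Here the vertical inversion contour has been deformed, within $H_0$, to the curve $\lambda(\gamma+i\mathbb R)$. Between the two, $\operatorname{Re}\lambda=O(1+|\lambda|^{1/4})$, and the integrand is $O(\exp(C|\lambda|^{1/4}-C^{-1}|\lambda|^{1/2}))$. This justifies the deformation. We have $|b|\le Ce^{C|\Lambda|^{1/4}}$, and $b\not\equiv0$ because $v_0\ne0$.

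**Proof of (A1).** For bounded times, the estimate follows from (6.2). Let $t\ge R/c$, $y\ge0$ and $n\ge x+1$. Taking $\gamma=0$ and $\gamma=\delta_1$ in (6.8) gives
$$|a_n|\le Ce^{-\eta_vy}\min\{1,\ e^{\delta_1t-(n-x)/C}\}.$$
Summing over $n$ and adding (6.7) proves (A1). If $\gamma_{\rm abs}\le0$, then $c>0$ was arbitrary, and the last assertion of Theorem 4(i) follows. From now on, $\gamma_{\rm abs}>0$.

**Proof of (A2).** Let $n_T=\lceil(c+\epsilon_1)T\rceil$ with $\epsilon_1>0$ small. Consider $t=T+\tau$ with $|\tau|,|y|\le L\log T$. Negative values of $y$ cost only a power of $T$ in (6.8), since $|e^{ry+qL\log T}|\le T^C$ on the strip.

By (6.7), the cells $n<n_T$ contribute an exponentially small amount. By (6.8) with $\gamma=\delta_1$, so do the cells $n>C'T$ for large $C'$. For the remaining $O(T)$ cells we take $\gamma=0$.

For some integer $j$ we have $\operatorname{Re}q\le-C^{-1}\min\{1,\operatorname{dist}(\Lambda,\mathcal Z)^j\}$ on the imaginary axis. Since $n-x\ge\epsilon_1T/2$, we may restrict the integrals to $\operatorname{dist}(\Lambda,\mathcal Z)\le T^{-1/2j}$, with an error $O(e^{-\sqrt T/C})$. There the integrand is
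$$e^{\Lambda T+q(n-cT)}\,b\cdot e^{(\Lambda-cq)\tau+\nu y},$$
and the first factor is bounded.

Replace the second factor by its Taylor polynomial of degree $D$ in $\Lambda$ at the nearest point of $\mathcal Z$. The total error is $O(T^{C-D/2j})$, with $C$ independent of $D$. Let $\mathcal X$ be spanned by the real and imaginary parts of the Taylor coefficients. This is a translation-invariant space of solutions, and (6.6) gives the required exponents. Taking $D$ large proves (A2).

**Proof of (A3).** We test the coefficients against a nearly resonant sequence. Put $q_0=q(\Lambda_0)$, $\vartheta=1/T$ and $\zeta=e^{q_0+\vartheta}$. For $0\le y\le1$, consider
$$S(y)=\sum_{n\ge n_T}\zeta^{-n}a_n(T,cT+y).$$
Summing the geometric series in (6.8) gives $S=I(\zeta)+\overline{I(\bar\zeta)}$, where
$$I(\zeta)=\frac1{2\pi i}\int_{i\mathbb R}e^{(\Lambda-cq)T+\nu y}\,\frac{(e^q/\zeta)^{n_T}}{1-e^q/\zeta}\,b\,d\Lambda.$$

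Decrease $\delta_1$ so that all solutions of $e^q\in\{e^{q_0},e^{\bar q_0}\}$ in the strip lie in $\mathcal Z$. For large $T$, the poles of the two integrands are then simple. They are the points $\Lambda_j(\vartheta)$ near these solutions $\Lambda_j$ for which $q(\Lambda_j(\vartheta))=q(\Lambda_j)+\vartheta$. They lie in $\operatorname{Re}\Lambda<0$ and depend analytically on $\vartheta$.

Shift the contours to $\operatorname{Re}\Lambda=-\delta_1$. The shifted integrals are $O(e^{-\delta_1T+C\epsilon_1T})$. For small $\epsilon_1$ we obtain
$$S(y)=\sum_jC_je^{\mathsf v_j(\vartheta)y}+O(e^{-\delta_1T/2}).\tag{6.9}$$
The exponents $\mathsf v_j$ are the values of $\nu$ at the poles for $\zeta$, and the conjugates of its values at the poles for $\bar\zeta$. The pole $\Lambda_0(\vartheta)$ for $\zeta$ gives an exponent $\mathsf v_0$ with coefficient $-e^{(\Lambda-cq)T}b/q'$. This has modulus at least $T^{-C}$, since $\operatorname{Re}(\Lambda-cq)=O(1/T)$ there and $b$ vanishes at most to finite order.

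We claim that no other $\mathsf v_j$ coincides with $\mathsf v_0$ identically in $\vartheta$. For the poles belonging to $\zeta$, this holds because $\nu$ determines $\lambda$, and $\lambda$ determines $\Lambda$. A coincidence with a conjugated exponent would give $q_-=\overline{q(\Lambda_j)}+\vartheta$ and $q_+=q_0+\vartheta$ along the curve $\lambda(\Lambda_0(\vartheta))$. Then $\rho_+-\rho_-$ would be constant, whereas it is unbounded.

By analyticity, $|\mathsf v_j-\mathsf v_0|\ge T^{-C}$ for $j\ne0$. Let $\mathcal T$ be translation in $y$ by a small fixed step $h'$. Applying $\prod_{j\ne0}(\mathcal T-e^{\mathsf v_jh'})$ to (6.9) shows that $\max_{[0,1]}|S|\ge T^{-C}$. Since $\sum_{n\ge n_T}|\zeta|^{-n}\le2T$, some $|a_n(T,cT+y)|$ is at least a negative power of $T$.

Hence (A3) holds almost surely, and Proposition 6.1 proves Theorem 4(i). ∎

### 6.3 Fluctuating coupling

Let $c=s_{\rm rem}-s>0$. In the definition of $s_{\rm rem}$, the second ratio is increasing in $\eta$, while the first decreases to its minimum $s_*<s_{\rm rem}$ and then increases. The minimum of their maximum is therefore attained where they cross on the decreasing branch. This means that $\eta_u=\eta_v=:\eta_0$. Put
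$$g_u=-\Gamma_u'(\eta_0)>0,\qquad g_v=\Gamma_v'(\eta_0)>0,$$
and fix $\eta\in(\eta_0/3,\eta_0)$.

**Proof of (A1) and (A2).** By (6.2), $|u_{\rm lin}|\le Cte^{-\eta_0y}$ for all $y$. This gives (A1).

Since $\Gamma_v(\eta)<0$, the forcing after time $(1-\epsilon_1)T$ contributes an exponentially small amount in the window of (A2), provided $\epsilon_1$ is small. The rest of $u_{\rm lin}$ equals $e^{-\eta_0y}\Theta(\tau,y+g_u\tau)$, where $\Theta$ solves the heat equation and $|\Theta|\le CT$ for $\tau>-\epsilon_1T$.

In the window, derivatives of $\Theta$ of parabolic order $j$ are $O(T^{1-j/2})$. The Taylor polynomial of $\Theta$ of parabolic degree $D$ solves the heat equation. For large $D$ it provides the approximation in (A2).

**Proof of (A3).** By (5.1), the symbol governing $e^{\eta_0y}v$ in the frame $y$ has real part $-(\ell^2-\ell_0^2)^2$, where $\ell_0=\sqrt{1+3\eta_0^2}$. Its group velocity at $\ell_0$ is $-p'(-\eta_0+i\ell_0)-c=g_v$.

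The Fourier transform of $e^{\eta_0x}v_0$ is entire, so it vanishes at $\ell_0$ to some finite order $l\ge0$. Rescaling $\ell-\ell_0$ by $\sqrt t$ and using dominated convergence gives, uniformly in $y$,
$$e^{\eta_0y}v=t^{-(l+1)/2}\Big(\operatorname{Re}\Big[e^{i(\ell_0x+\omega_0t)}\,\mathcal H\Big(\frac{y-g_vt}{\sqrt t}\Big)\Big]+o(1)\Big).$$
Here $\omega_0=\operatorname{Im}p(-\eta_0+i\ell_0)$, and $\mathcal H$ is a nonzero multiple of the $l$-th derivative of a complex Gaussian.

The coefficient of $\xi_{j,n}$ in $u_{\rm lin}(T,cT)$ is the integral, over its cell, of $\beta e^{\eta_0y}v$ against
$$\frac1{\sqrt{4\pi d(T-t)}}\exp\Big(-\frac{(y-g_u(T-t))^2}{4d(T-t)}\Big).$$
Choose $t$ with $g_vt=g_u(T-t)$, and $y=g_vt+z_0\sqrt t$ with $\mathcal H(z_0)\ne0$. For cells at bounded distance from this point, the coefficient equals
$$T^{-(l+2)/2}\big(\operatorname{Re}[C_1e^{ih(\ell_0n+\omega_0j)}]+o(1)\big).$$
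If $h\max(\ell_0,|\omega_0|)<\pi$, then $C_1\ne0$, and the real part is bounded away from zero for one of any two consecutive values of $n$. So (A3) holds almost surely, and Proposition 6.1 proves Theorem 4(ii). ∎

## Appendix A. Proof of Lemma 6.2

Let $\lambda>0$ be real and write $\rho_+(\lambda)=-a+i\ell$. By (5.1), $\ell^2=1+a^2+s/(4a)$, and
$$\lambda=\Psi(a):=4a^4+4a^2+\mu-\frac{s^2}{16a^2}.\tag{A.1}$$
The function $\Psi$ is increasing.

In this appendix write $\eta=\eta_u$, and take $\lambda=c\eta$, so that $\nu(\lambda)=-\eta$. If $a<\eta$, then $\lambda\in\mathcal K_+$ and $\lambda>ca$, contrary to (6.5). Hence $a\ge\eta$, and so $\Psi(\eta)\le c\eta$.

We must show $\Gamma_v(\eta/3)<0$, that is,
$$\tfrac8{27}\eta^4+\tfrac43\eta^2+3\mu<(s+c)\eta.$$

- If $s\le48\eta^3$, the left side is less than $\frac13(4\eta^4+4\eta^2+\mu)\le\frac13c\eta+s^2/(48\eta^2)\le(s+c)\eta$.
- If $s>48\eta^3$ and $\eta\ge0.17$, the left side is less than $47\eta^4<s\eta$.
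- If $\eta<0.17$, then $\frac8{27}\eta^4+\frac43\eta^2<1.35\eta^2<\min\{\eta/4,\ 3/64\}$. This suffices, because $s\ge1/4$ or $\mu\le-1/64$. ∎

## Appendix B. The front can be faster than the absolute spreading speed

Let $d=\alpha=1$ and $\mu=-1/2$. For these parameters, [9] reports the numerical value $s_{\rm abs}\approx2.3547$. We show that, with $c$ computed at $s=s_*=2$,
$$s_{\rm abs}\le2.376<s_*+c.$$

For $s=2$ and $a=0.5456$, (A.1) gives $\lambda=\Psi(a)\in(0.2053,0.2054)$. Then $\nu(\lambda)=-1+\sqrt\lambda<-a$. So $\lambda\in\mathcal K_+$, and $c\ge\lambda/a>0.376$.

Now suppose that $\gamma_{\rm abs}>0$ for some $s\ge2.376$. At a rightmost point $\lambda$ of $\mathcal K_+$, write $\nu=-\eta+i\ell'$ and $\rho_+=-\eta+i\ell$, where $0<\eta<s/2$. In the two dispersion relations, the condition $\operatorname{Re}\lambda>0$ reads
$$\ell'^2<\eta^2-s\eta+1,\qquad(\ell^2-1-3\eta^2)^2<8\eta^4+4\eta^2-\tfrac12-s\eta.$$
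These inequalities force
$$0.53<\eta<0.547,\qquad|\ell'|<0.148,\qquad s-2\eta<1.36,\qquad|\ell^2-1-3\eta^2|<0.338.$$
The $u$-equation then gives $|\operatorname{Im}\lambda|=|\ell'|(s-2\eta)<0.21$. On the other hand $\ell>1$, and (5.1) gives
$$\operatorname{Im}\lambda>2.376-4\cdot0.547\cdot0.937>0.32.$$
This contradiction proves $s_{\rm abs}\le2.376$. ∎
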